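\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\grp}{\Z_n^d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{Err}

\title{A Short Proof of Sample-Optimal Sublinear-Time\\
Sparse Fourier Transform in Any Constant Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov (STOC 2016) proved that $\ell_2/\ell_2$ sparse recovery from the
$d$-dimensional Fourier transform of a length $N$ signal is possible with
$O_d(k\log N\log\log N)$ samples in time $O_d(k\log^{d+3}N)$. We give a short,
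self-contained proof of this theorem, which also removes the factor
$\log\log N$. The algorithm is one thresholding loop over one fixed set of
samples. Its analysis has one invariant: a bound on a weighted maximum norm of
the residual, which halves in every round. The weights are constructed by a
one-page supermartingale argument that uses only the expected leakage between
pairs of coefficients.
\end{abstract}

\section{Introduction}

The Fast Fourier Transform (FFT) reads all $N$ entries of a signal and takes
$O(N\log N)$ time. When the output is dominated by $k\ll N$ coefficients, one
would like both costs to scale with $k$. The number of entries read, or
\emph{sample complexity}, matters in its own right in applications such as
medical imaging, where each entry is a physical measurement.

We use the following standard formulation. An algorithm has query access to the
Fourier transform $\wh x$ of a signal $x\in\CC^{\grp}$, where $n$ is a power of
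two and $N=n^d$. With constant probability it must output $x'$ that satisfies
the \emph{$\ell_2/\ell_2$ guarantee}
\begin{equation}\label{eq:l2l2}
\|x-x'\|_2\le(1+\e)\err_k(x),\qquad
\err_k(x):=\min_{k\text{-sparse }y}\|x-y\|_2 .
\end{equation}
Nonadaptive algorithms need $\Omega(k\log(N/k))$ samples~\cite{DIPW}.
Figure~\ref{fig:bounds} lists the upper bounds closest to ours.

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Time & Samples & Dimension\\
\hline\hline
\cite{HIKP} & $k\log N\log(N/k)$ & $k\log N\log(N/k)$ & $1$\\
\cite{IKP} & $k\log^2N(\log\log N)^{O(1)}$ & $k\log N(\log\log N)^{O(1)}$ & $1$\\
\cite{K17} & $k\log^{4+\delta}N$ & $k\log N$ & $1$\\
\cite{IK14} & $N\log^{O(1)}N$ & $k\log N$ & constant\\
\cite{K16} & $k\log^{d+3}N$ & $k\log N\log\log N$ & constant\\
\cite{NSW} & $N\log^{O(1)}N$ & $k\log k\log N$ & any\\
\cite{CL} & $k^{7/2}\log^{O(1)}N$ & $k\log k\log N$ & any\\
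\hline
Theorem~\ref{thm:main} & $k\log^{d+3}N$ & $k\log N$ & constant\\
\hline
\end{tabular}
\caption{Bounds for constant $\e$, up to constant factors. Here $\delta>0$ is
an arbitrary constant.}\label{fig:bounds}
\end{figure}

\paragraph{Higher dimensions.}
Filters that separate the coefficients almost perfectly into buckets cost a
factor $\log^dN$ in samples. Cheaper filters leak, so that a round of recovery
shrinks the error only by a constant factor, and the same samples have to serve
for $\Theta(\log N)$ rounds. Kapralov~\cite[Theorem~3.5]{K16} showed how to do
this in sublinear time. His algorithm is given a constant-factor upper bound
$\mu$ on $\err_k(x)/\sqrt k$ and a bound $R^*=N^{O(1)}$ on $\|x\|_\infty/\mu$.
It achieves~\eqref{eq:l2l2} with probability $98/100$, using
\[
2^{O(d^2)}\bigl(k\log N\log\log N+\e^{-1}k\log N\bigr)\text{ samples and }
2^{O(d^2)}\e^{-1}k\log^{d+3}N\text{ time.}
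\]

\paragraph{Our results.}
We give a much shorter proof of that theorem, by way of a simpler algorithm.
Under the same assumptions, Theorem~\ref{thm:main} obtains~\eqref{eq:l2l2} with
probability $99/100$, using
\[
(2d)^{O(d)}\e^{-1}k\log N\text{ nonadaptive samples and }
(2d)^{O(d)}\e^{-1}k\log^{d+3}N\text{ time.}
\]
For constant $d$ and $\e$ and for $k\le N^{1-\Omega(1)}$, the number of samples
is of the order of the lower bound. The proof relies on no result from the
sparse Fourier literature. Its tools are the FFT and the inequalities of Markov
and Hoeffding.

\paragraph{Techniques of \cite{IK14,K16,K17}.}
Indyk and Kapralov~\cite{IK14} fix $O(\log N)$ hashings, estimate coefficients
by medians, and accept those above a threshold that halves in each round. Their
approximation never leaves a set $S$ of \emph{head} elements that is determined
by $x$, and this makes it possible to reuse the samples. However, they estimate
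all $N$ coefficients.

Reading a position out of a bucket makes a hashing $\log N$ times more
expensive, so a sublinear algorithm can afford few such hashings, and some head
elements are poorly isolated under them. The algorithm of~\cite{K16} takes
$O(\log\log N)$ hashings. It alternates between a procedure that reduces the
$\ell_1$ norm of the head and one that reduces the $\ell_\infty$ norm of
non-isolated and spurious elements. A third procedure converts the resulting
$\ell_1$ bound into~\eqref{eq:l2l2}. For $d=1$, Kapralov~\cite{K17} later
removed the $\log\log N$ factor by using hashings with geometrically fewer
buckets and geometrically more repetitions. That analysis partitions $S$ into
classes that are ``isolated on average'' and majorizes the residuals by a
sequence of vectors.

\paragraph{Our techniques.}
We keep the loop and the estimator of~\cite{IK14}, which together exclude
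spurious elements. Candidates come from one hashing of each size
$B,B/2,B/4,\ldots$, where $B=O(k/\e)$. We do not define isolation at all.
Instead, the analysis gives each $i\in S$ a weight $z_i\ge1$ such that, under at
least one hashing, the total weight leaking into the bucket of $i$ is a small
fraction of $z_i$. Suppose that the residual is at most $2\nu z$ entrywise on
$S$. Then every entry larger than $\nu z_i$ dominates one of its buckets, so it
is found and corrected, and the next residual is at most $\nu z$. An element
that hashes badly has a large weight, and is simply found a few rounds late.

The new step is the construction of $z$ (Lemma~\ref{lm:weights}). Raising one
weight increases the leakage into other buckets, which forces other weights up,
and this cascade must be bounded. We expose the hashings one at a time. An
element that has found a suitable hashing gets a \emph{linear equation}
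expressing its squared weight through the others. An element that has not found
one has its squared weight multiplied by four. By linearity the whole cascade
commutes with expectation, and each squared weight is a supermartingale.

\paragraph{Sources and related work.}
The other ingredients are known, and we prove them in the form we need. The
filter and the leakage bound are adapted from~\cite{IK14}. The location
procedure is a variant of the digit-by-digit procedure of~\cite{K16}, phrased
with a chain of subgroups as in~\cite{CL}. Geometrically shrinking hashings
appear in~\cite{GLPS,HIKP}. Reusing them in every round and bounding residuals
entrywise are ideas of~\cite{K17}, which is the work closest to ours. Obtaining
a weighted maximum norm from a Neumann series is a standard device for
nonnegative matrices. The final truncation to $2k$ entries
follows~\cite{PW,IKP}, and residuals are computed by the Taylor expansion method
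of~\cite{AD}.

A bound of $O_d(k\log N)$ samples and $k\log^{d+O(1)}N$ time is listed
in~\cite[Table~1]{NSW} under \cite{K16,K17} jointly. The theorem of~\cite{K17}
is stated for $d=1$, and we know of no earlier written proof for $d\ge2$. The
algorithms of~\cite{NSW,CL} avoid exponential dependence on $d$, and~\cite{CL}
also dispenses with $R^*$. Neither implies the theorem of~\cite{K16}, as
Figure~\ref{fig:bounds} shows.

\section{Preliminaries}\label{sec:prelim}

We assume $N\ge4$ and $0<\e\le1$. Logarithms are binary, and $O_d(\cdot)$ hides
a factor $(2d)^{O(d)}$. Let $e(\theta)=\exp(2\pi\mathbf i\theta)$ and
$\omega=e(1/n)$. Arithmetic on complex numbers and evaluation of $e(\cdot)$ have
unit cost. For $y\in\CC^{\grp}$ put
\[
f_y(a):=\sum_{l\in\grp}y_l\,\omega^{a\cdot l}=\sqrt N\,\wh y_{-a},
\]
so that a value of $f_x$ costs one sample. Absolute values and inequalities of
vectors are entrywise. We write $y_S$ for the restriction of $y$ to $S$, and
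extend vectors on $S$ by zero when needed. Hoeffding's inequality is used in
the following form: if $X$ counts the successes in $r$ independent trials, each
of success probability at least $p$, then
$\prob[X\le(p-\eta)r]\le\exp(-2\eta^2r)$ for $\eta>0$.

\paragraph{Head and tail.}
The algorithm receives $\mu>0$ and $1\le R^*\le N^{O(1)}$ such that
\begin{equation}\label{eq:promise}
\err_k^2(x)\le k\mu^2,\qquad \|x\|_\infty\le R^*\mu .
\end{equation}
Set
\[
\sigma:=\sqrt\e\,\mu/100,\qquad K:=k+\lceil10^4k/\e\rceil,\qquad C:=10^7 .
\]
If $K\ge N$, computing $x$ by FFT and keeping its $2k$ largest entries meets all
our bounds. We therefore assume $K<N$, and in particular $1/\e<N$. Let $I$ index
$k$ largest entries of $x$, and define the head
$S:=I\cup\{i:|x_i|>\sigma\}$. By~\eqref{eq:promise},
\begin{equation}\label{eq:head}
|S|\le K,\qquad \sum_{l\notin S}|x_l|^2\le K\sigma^2 .
\end{equation}

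\paragraph{Filters.}
Given a real $B\ge1$, let $b=\lceil12B^{1/d}\rceil$ and let $m$ be the least
power of two with $m\ge13d^2b$. Then $m^d=O_d(B)$. With
$\mathcal T=\{0,\ldots,2db\}^d$, define a function on the torus $\R^d/\Z^d$ by
\[
G(\theta):=\prod_{s=1}^d\Bigl(\frac1b\sum_{r=0}^{b-1}e(r\theta_s)\Bigr)^{2d}
=\sum_{t\in\mathcal T}\lambda_t\,e(t\cdot\theta).
\]
The coefficients $\lambda_t$ are nonnegative and sum to $1$, so $|G|\le1$. The
choice of $m$ gives
\begin{equation}\label{eq:phase}
|2\pi\,t\cdot\delta|\le\tfrac12\qquad
\text{for all }t\in\mathcal T\text{ and }\|\delta\|_\infty\le\tfrac1{2m}.
\end{equation}
Hence $|G(\delta)-1|\le1/2$ for such $\delta$.

\paragraph{Hashings.}
A \emph{hashing of size $B$} consists of this filter and a uniformly random
invertible $d\times d$ matrix $\Sigma$ over $\Z_n$. It places $l\in\grp$ at the
point $\theta_l=\Sigma l/n$ of the torus. The \emph{bucket} of $l$ is the index
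$h(l)\in\Z_m^d$ for which $h(l)/m$ is nearest to $\theta_l$ in each coordinate,
with ties broken by a fixed rule. The measurement of a signal $y$ in bucket $h$
at shift $a\in\grp$ is
\begin{equation}\label{eq:bucket}
\sum_{t\in\mathcal T}\lambda_t\,e(-t\cdot h/m)\,f_y(a+\Sigma^Tt)
=\sum_{l\in\grp}G(\theta_l-h/m)\,y_l\,\omega^{a\cdot l}.
\end{equation}
For $i\in\grp$ define the gain, the leakage and the tail noise by
\begin{gather*}
\gamma_i:=G(\theta_i-h(i)/m),\qquad
M_{il}:=|G(\theta_l-h(i)/m)|\ \ (l\ne i),\qquad M_{ii}:=0,\\
T_i(a):=\sum_{l\notin S\cup\{i\}}G(\theta_l-h(i)/m)\,x_l\,\omega^{a\cdot l},
\qquad \tau_i:=\bigl(\E_a|T_i(a)|^2\bigr)^{1/2},
\end{gather*}
where $a$ is uniform in $\grp$. By~\eqref{eq:phase}, $|\gamma_i|\ge1/2$. The
next lemma is all we use about the distribution of $\Sigma$.

\begin{lemma}\label{lm:leak}
A hashing of size $B$ satisfies $\E M_{il}\le1/B$ and
$\E\tau_i^2\le K\sigma^2/B$ for all $i,l\in\grp$.
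\end{lemma}

Measurements of a residual $x-\chi$ need no samples beyond those taken for $x$.

\begin{lemma}\label{lm:bins}
Given a hashing of size $B\le CK$, a shift $a$ and a vector $\chi$, a
deterministic procedure \textsc{HashToBins} computes numbers $u_h(a)$,
$h\in\Z_m^d$, within $\sigma/10$ of the measurements~\eqref{eq:bucket} of
$y=x-\chi$. It reads $O_d(B)$ samples, whose positions depend only on the
hashing and on $a$. If $\chi$ is $K$-sparse and $\|\chi\|_1\le N^{O(1)}\sigma$,
it takes $O_d(K\log^dN+B\log^{d+1}N)$ time.
\end{lemma}

If $\supp\chi\subseteq S$, then $y=x-\chi$ equals $x$ outside $S$. In that case
\eqref{eq:bucket} gives, for all $i,a\in\grp$,
\begin{equation}\label{eq:basic}
\bigl|u_{h(i)}(a)-\gamma_i\,y_i\,\omega^{a\cdot i}\bigr|
\le(M|y_S|)_i+|T_i(a)|+\sigma/10 .
\end{equation}
Neither $M$ nor $T_i$ depends on $\chi$. All our random events will be defined
without reference to $\chi$, so \eqref{eq:basic} can be applied to vectors
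$\chi$ that were computed from the samples.

\section{The algorithm and proof overview}\label{sec:overview}

Algorithm~\ref{alg:main} takes all of its samples at the start. Each round lists
candidate positions, estimates $x$ at these positions, and keeps the estimates
that exceed a threshold.

\begin{algorithm}[H]
\caption{\textsc{SparseFFT}$(\wh x,k,\e,R^*,\mu)$}\label{alg:main}
\begin{algorithmic}[1]
\State $J\gets$ least integer with $4^J>1000K$;\quad
$t_{max}\gets\lceil\log(R^*\mu/\sigma)\rceil$
\State Independently draw an estimator and locators $\mathcal L_j$ of size
$B_j=CK/2^j$ for $0\le j<J$
\State Read the samples that they require, and set $\chi\gets0$
\For{$\nu=2^{t_{max}}\sigma,\ldots,4\sigma,2\sigma,\sigma$}
\State $L\gets\supp\chi\cup\bigcup_{j<J}\textsc{LocateSignal}(\mathcal L_j,\chi)$
\State $\tilde x\gets\textsc{EstimateValues}(L,\chi)$
\State $\chi\gets$ restriction of $\tilde x$ to $\{i\in L:|\tilde x_i|>2\nu\}$
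\EndFor
\State \Return $\chi$ restricted to its $2k$ largest entries
\end{algorithmic}
\end{algorithm}

\paragraph{Location.}
A \emph{locator of size $B$} is a hashing of size $B$ together with $O(\log N)$
random shifts, specified in Section~\ref{sec:loc}. The procedure
\textsc{LocateSignal} calls \textsc{HashToBins} at each shift and returns one
candidate per bucket, in $O_d(B\log^2N)$ additional time.

\begin{lemma}\label{lm:loc}
For a random locator and each $i\in S$ there is an event $\mathcal E_i$ of
probability at least $31/32$ on which the following holds. For every $\chi$
supported in $S$ such that $y=x-\chi$ satisfies
\begin{equation}\label{eq:dominant}
|y_i|\ge10(M|y_S|)_i+50\tau_i+\sigma,
\end{equation}
the output of \textsc{LocateSignal} contains $i$.
\end{lemma}

\paragraph{Weights.}
The following lemma is the core of the proof, and involves no Fourier analysis.
In the application, $A_j$ is a multiple of the leakage matrix of
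$\mathcal L_j$, and $Q_j$ is the set of elements for which the shifts and the
tail noise of $\mathcal L_j$ behave well.

\begin{lemma}\label{lm:weights}
Let $S$ be a finite set and let $4^J>1000K$. For $0\le j<J$ let $A_j$ be a
random nonnegative $S\times S$ matrix and $Q_j$ a random subset of $S$. Suppose
that the $J$ pairs $(A_j,Q_j)$ are mutually independent, and that for all
$i,l\in S$
\[
\E(A_j)_{il}\le\frac{2^j}{64000K},\qquad \prob[i\notin Q_j]\le\frac1{16}.
\]
Then there is a vector $z\in[1,\infty)^S$, determined by these pairs, such that
\begin{description}
\item[(1)] $\E z_i^2\le4$ for every $i\in S$;
\item[(2)] if $\|z\|_2^2\le1000K$, then for every $i\in S$ there is $j<J$ with
$i\in Q_j$, $\ 2^j\le z_i$ and $(A_jz)_i\le z_i$.
\end{description}
\end{lemma}

\paragraph{Estimation.}
An \emph{estimator} consists of $r_{max}$ independent hashings of size $CK$,
each with one independent uniform shift $a$. Here $r_{max}$ is the least odd
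integer above $8\ln(1000N)$. For $i\in L$, the procedure
\textsc{EstimateValues} returns
\[
\tilde x_i:=\chi_i+\operatorname{median}
\bigl(\gamma_i^{-1}\omega^{-a\cdot i}u_{h(i)}(a)\bigr),
\]
with the median over the hashings taken separately in the real and imaginary
parts. This costs $r_{max}$ calls to \textsc{HashToBins} and $O_d(|L|\log N)$
additional time, since $\gamma_i$ is a product of geometric sums.

\begin{lemma}\label{lm:est}
Fix $z\in[0,\infty)^S$ with $\|z\|_1\le1000K$. With probability at least
$999/1000$ the estimator has the following property. For every $\nu\ge\sigma$,
every $\chi$ supported in $S$ with $|(x-\chi)_S|\le6\nu z$, and every
$i\in\grp$, one has $|\tilde x_i-x_i|\le\nu$.
\end{lemma}

These three lemmas show that a round turns the bound $|(x-\chi)_S|\le6\nu z$
into $|(x-\chi)_S|\le3\nu z$, while keeping $\chi$ supported in $S$. This leads
to the main theorem.

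\begin{theorem}\label{thm:main}
Let $n$ be a power of two, $d,k\ge1$, $N=n^d$, $\e\in(0,1]$ and
$x\in\CC^{\grp}$. Suppose that $\mu$ and $R^*=N^{O(1)}$
satisfy~\eqref{eq:promise}. Then \textsc{SparseFFT} reads
$(2d)^{O(d)}\e^{-1}k\log N$ nonadaptively chosen samples of $\wh x$, runs in
time $(2d)^{O(d)}\e^{-1}k\log^{d+3}N$, and with probability at least $99/100$
returns a $2k$-sparse vector $x'$ with
\[
\|x-x'\|_2^2\le\err_k^2(x)+\e k\mu^2 .
\]
\end{theorem}

If also $\mu^2=O(\err_k^2(x)/k)$, as assumed in~\cite{K16}, then dividing $\e$
by a constant gives~\eqref{eq:l2l2}. Since $(2d)^{O(d)}\le2^{O(d^2)}$, the main
theorem of~\cite{K16} follows.

\section{Organization}

Section~\ref{sec:loc} treats a single locator (Lemma~\ref{lm:loc}), and
Section~\ref{sec:weights} constructs the weights (Lemma~\ref{lm:weights}).
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. The standard
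ingredients come last: Lemma~\ref{lm:est} in Section~\ref{sec:est},
Lemma~\ref{lm:bins} in Section~\ref{sec:semi}, and Lemma~\ref{lm:leak} in
Appendix~\ref{app:leak}.

\section{Analysis of \textsc{LocateSignal}: a single locator}\label{sec:loc}

We recover a position $\log\Delta$ bits at a time, where
\[
\Delta=2^{\lceil\log\log N\rceil},\qquad
g_{max}=\lceil\log N/\log\Delta\rceil\le\Delta,\qquad
c_{max}=\lceil50\ln(32\Delta^2)\rceil .
\]
Write an element of $\grp$ as $\log N$ bits, one coordinate after another, each
starting from its least significant bit. Let $V_g$ consist of the elements whose
first $\min(g\log\Delta,\log N)$ bits vanish. This gives a chain of subgroups
$\grp=V_0\supset\cdots\supset V_{g_{max}}=\{0\}$, each of index at most $\Delta$
in the previous one. Each $V_g$ has the form $\prod_sq_s\Z_n$ with $q_s\mid n$,
and we put $V_g^\perp=\prod_s(n/q_s)\Z_n$. Thus $\omega^{\beta\cdot v}=1$ for
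all $\beta\in V_g^\perp$ if and only if $v\in V_g$.

For each \emph{stage} $g=1,\ldots,g_{max}$, a locator contains $c_{max}$ uniform
pairs $(a,\beta)\in\grp\times V_g^\perp$, independent of each other and of the
hashing. Its shifts are the points $a$ and $a+\beta$. There are
$2g_{max}c_{max}=O(\log N)$ of them.

\begin{algorithm}[H]
\caption{\textsc{LocateSignal}$(\mathcal L,\chi)$}\label{alg:loc}
\begin{algorithmic}[1]
\State Call \textsc{HashToBins} with $\chi$ at every shift of $\mathcal L$
\For{each bucket $h\in\Z_m^d$}
\State $X\gets\grp$
\For{$g=1,\ldots,g_{max}$}
\State A pair $(a,\beta)$ of stage $g$ \emph{votes} for each coset
$c+V_g\subseteq X$ such that
\Statex \hspace{6em}
$|u_h(a+\beta)-\omega^{\beta\cdot c}u_h(a)|\le\frac23|u_h(a)|$
\State $X\gets$ a coset of $V_g$ in $X$ with the most votes
\EndFor
\State Output the unique element of $X$
\EndFor
\end{algorithmic}
\end{algorithm}

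The test does not depend on the representative $c$. Counting the votes takes
$O(d\,m^dg_{max}c_{max}\Delta)=O_d(B\log^2N)$ time.

\begin{proof}[Proof of Lemma~\ref{lm:loc}]
Fix the hashing. Call a pair \emph{clean} if $|T_i(a)|\le5\tau_i$ and
$|T_i(a+\beta)|\le5\tau_i$. Both shifts are uniform, so by Markov's inequality a
pair is clean with probability at least $1-2/25>0.9$.

Say that a pair of stage $g$ \emph{refutes} a coset $c+V_g\ne i+V_g$ if it is
clean and $\operatorname{Re}\omega^{\beta\cdot(c-i)}\le0$. The map
$\beta\mapsto\omega^{\beta\cdot(c-i)}$ is a nontrivial character of the
$2$-group $V_g^\perp$. Its value is therefore uniform on a group of roots of
unity that contains $-1$, and has nonpositive real part with probability at
least $1/2$. So a pair refutes a given coset with probability at least $0.4$.

Let $\mathcal E_i$ be the event that, at every stage $g$, more than
$0.8c_{max}$ pairs are clean, and every coset of $V_g$ in $i+V_{g-1}$ other than
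$i+V_g$ is refuted by more than $0.3c_{max}$ pairs. These are at most $\Delta^2$
conditions. By Hoeffding's inequality, $\mathcal E_i$ fails with probability at
most $\Delta^2\exp(-c_{max}/50)\le1/32$.

Now assume $\mathcal E_i$ and~\eqref{eq:dominant}. Put $h=h(i)$ and
$Y=|\gamma_iy_i|>0$. At both shifts of a clean pair, the right side
of~\eqref{eq:basic} is at most $|y_i|/10\le Y/5$. Hence, for such a pair,
\begin{itemize}
\item the right side of the voting test lies between $\frac8{15}Y$ and
$\frac45Y$;
\item the left side is within $\frac25Y$ of $|1-\omega^{\beta\cdot(c-i)}|\,Y$.
\end{itemize}
As $\frac25<\frac8{15}$, every clean pair votes for $i+V_g$. As
$\sqrt2-\frac25>\frac45$, no pair votes for a coset that it refutes. So if
$X=i+V_{g-1}$ before stage $g$, then $i+V_g$ gets more than $0.8c_{max}$ votes
and every other coset gets fewer than $0.7c_{max}$. By induction, bucket $h$
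ends with $X=\{i\}$.
\end{proof}

\section{Analysis of \textsc{LocateSignal}: constructing the weights}
\label{sec:weights}

We use one fact about a matrix $P\ge0$ and a vector $p\ge0$. If a finite vector
$v\ge0$ satisfies $v\ge p+Pv$, then iterating this inequality gives
\begin{equation}\label{eq:neumann}
\sum_{r\ge0}P^rp\le v .
\end{equation}
In particular the series converges, and its sum $w$ solves $w=p+Pw$.

\begin{proof}[Proof of Lemma~\ref{lm:weights}]
We construct the vector $w$ of squared weights, exposing $(A_j,Q_j)$ at step
$j=0,\ldots,J-1$.

\medskip\noindent\textbf{The process.}
Before step $j$, each $i\in S$ is either \emph{open} or was \emph{closed} at
some step $j(i)<j$. Initially all elements are open. Consider the linear system
\begin{equation}\label{eq:system}
w_i=\begin{cases}
4^{j+1}&\text{if $i$ is open},\\[2pt]
4^{j(i)}+2^{j(i)}(A_{j(i)}w)_i&\text{if $i$ is closed}.
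\end{cases}
\end{equation}
Write it as $w=p^j+P_jw$, where the rows of $P_j$ at open elements are zero, and
let $w^j:=\sum_{r\ge0}P_j^rp^j$. We show inductively that $w^j$ is finite. Note
that $w^0=4\cdot\one$ and $w^j\ge p^j\ge\one$.

If $\|w^j\|_1>1000K$, the process halts, and we set $w^J=\cdots=w^{j+1}=w^j$.
Otherwise step $j$ closes each open element $i$ for which
\begin{equation}\label{eq:close}
i\in Q_j\qquad\text{and}\qquad(A_jw^j)_i\le2^j/4 .
\end{equation}
At the end we put $z_i:=(w^J_i)^{1/2}\ge1$.

\medskip\noindent\textbf{Proving (1).}
Condition on the pairs exposed before step $j$. They determine $p^j$, $P_j$ and
$w^j$. We claim that $\E w^{j+1}\le w^j$, which gives $\E w^J\le4\cdot\one$. The
claim is trivial if the process halts, so suppose that step $j$ is carried out.
By independence,
\[
\E(A_jw^j)_i\le\frac{2^j\|w^j\|_1}{64000K}\le\frac{2^j}{64}.
\]
By Markov's inequality, an open element stays open with probability at most
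$\frac1{16}+\frac1{16}=\frac18$. Define
\[
p'_i:=\begin{cases}
p^j_i&\text{if $i$ was closed before step $j$},\\
p^j_i/2&\text{if $i$ is closed at step $j$},\\
4p^j_i&\text{if $i$ stays open},
\end{cases}
\qquad\qquad v:=\sum_{r\ge0}P_j^rp' .
\]
We have $p'\le4p^j$, and $\E p'\le p^j$ because $\frac12+4\cdot\frac18=1$. Since
$P_j$ is fixed and nonnegative, it follows that
\[
v\le4w^j\qquad\text{and}\qquad\E v\le w^j .
\]
It remains to show that $w^{j+1}\le v$, which also proves that $w^{j+1}$ is
finite. By~\eqref{eq:neumann} it suffices to check $v\ge p^{j+1}+P_{j+1}v$. We
do so row by row, using $v=p'+P_jv$.
\begin{itemize}
\item If $i$ was closed earlier, its equation has not changed, and $v$
satisfies it.
\item If $i$ stays open, then $v_i=4^{j+2}$, which is its new equation.
\item If $i$ is closed at step $j$, then $(A_jv)_i\le4(A_jw^j)_i\le2^j$
by~\eqref{eq:close}. Hence $v_i=2\cdot4^j\ge4^j+2^j(A_jv)_i$.
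\end{itemize}

\noindent\textbf{Proving (2).}
Suppose that $\|w^J\|_1\le1000K$. Then the process never halted, so $w^J$
solves~\eqref{eq:system} with $j=J$. No element is open, since it would have
$w^J_i=4^{J+1}>1000K$. Take $i\in S$ and $j=j(i)$. Then $i\in Q_j$ and
\[
z_i^2=4^j+2^j(A_jw^J)_i ,
\]
so $z_i\ge2^j$. Moreover $(A_j\one)_i\le(A_jw^j)_i\le2^j$ by~\eqref{eq:close}.
The Cauchy--Schwarz inequality now gives
\[
(A_jz)_i^2\le(A_j\one)_i\,(A_jw^J)_i\le2^j(A_jw^J)_i\le z_i^2 .\qedhere
\]
\end{proof}

\section{Analysis of \textsc{SparseFFT}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M^j$, $\tau^j_i$ and $\mathcal E^j_i$ refer to the locator $\mathcal L_j$.
Let $A_j$ be the restriction of $60M^j$ to $S\times S$, and let
\[
Q_j:=\{i\in S:\ \mathcal E^j_i\text{ holds and }50\tau^j_i\le2^j\sigma\}.
\]
Lemma~\ref{lm:leak} gives $\E(A_j)_{il}\le60\cdot2^j/(CK)\le2^j/(64000K)$ and
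$\E(\tau_i^j)^2\le2^j\sigma^2/C$. By Lemma~\ref{lm:loc} and Markov's inequality,
$\prob[i\notin Q_j]\le1/32+2500/C\le1/16$. So Lemma~\ref{lm:weights} provides a
vector $z$. By part (1) of that lemma and Markov's inequality, each of the
bounds
\begin{equation}\label{eq:good}
\|z\|_2^2\le1000K,\qquad\|z_I\|_2^2\le1000k
\end{equation}
fails with probability at most $0.004$. The first implies $\|z\|_1\le1000K$,
because $z\ge\one$. The estimator is independent of $z$, so we may condition on
the locators and apply Lemma~\ref{lm:est}. With probability at least $0.991$,
both \eqref{eq:good} and the conclusion of Lemma~\ref{lm:est} hold. We assume
this from now on.

\medskip\noindent\textbf{The invariant.}
We claim that the round with parameter $\nu$ starts with
\begin{equation}\label{eq:inv}
\supp\chi\subseteq S\qquad\text{and}\qquad|(x-\chi)_S|\le6\nu z ,
\end{equation}
and ends with the same statement for $3\nu$ in place of $6\nu$. In the first
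round \eqref{eq:inv} holds because $\chi=0$ and $\nu\ge\|x\|_\infty$. Since
$\nu$ is halved between rounds, it is enough to analyze one round that starts
with~\eqref{eq:inv}. Let $y=x-\chi$ be the residual at its start.

First, $L$ contains every $i\in S$ with $|y_i|>3\nu z_i$. Indeed, for the index
$j$ given by Lemma~\ref{lm:weights}(2), the event $\mathcal E_i^j$ holds and
\[
10(M^j|y_S|)_i+50\tau_i^j+\sigma\le\nu(A_jz)_i+2^j\sigma+\sigma\le3\nu z_i ,
\]
so Lemma~\ref{lm:loc} applies. Outside $L$, the vector $\chi$ is zero before and
after the round. Hence the new residual is at most $3\nu z_i$ at every
$i\in S\setminus L$.

Next let $i\in L$, so that $|\tilde x_i-x_i|\le\nu$ by Lemma~\ref{lm:est}. If
the estimate is kept, the new residual at $i$ is at most $\nu$. Also
$|x_i|>\nu\ge\sigma$, so $i\in S$. If the estimate is discarded, the new
residual at $i$ has absolute value $|x_i|\le3\nu$. As $z\ge\one$, the claim
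follows.

\medskip\noindent\textbf{The final error.}
The last round has $\nu=\sigma$. Afterwards $|x_i-\chi_i|\le\sigma$ on
$\supp\chi$, and $|x_i|\le3\sigma z_i$ on $S\setminus\supp\chi$. Let
$W\subseteq\supp\chi$ be the support of the output $x'$. Split $I\setminus W$
into $I_1=I\setminus\supp\chi$ and $I_2=(I\cap\supp\chi)\setminus W$. Then
\[
\|x-x'\|_2^2=\err_k^2(x)+\|(x-\chi)_W\|_2^2+\|x_{I_1}\|_2^2
+\bigl(\|x_{I_2}\|_2^2-\|x_{W\setminus I}\|_2^2\bigr).
\]
The second term is at most $2k\sigma^2$. The third is at most $9000k\sigma^2$
by~\eqref{eq:good}. The last term is nonpositive if $I_2$ is empty. Otherwise
$|W|=2k$, so $|W\setminus I|\ge k+|I_2|\ge2|I_2|$. Let
$\rho=\min_{l\in W\setminus I}|x_l|$. Since $W$ holds the largest entries of
$\chi$, every $i\in I_2$ has $|x_i|\le\rho+2\sigma$, and therefore
\[
\|x_{I_2}\|_2^2\le|I_2|(2\rho^2+8\sigma^2)
\le\|x_{W\setminus I}\|_2^2+8k\sigma^2 .
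\]
Altogether
$\|x-x'\|_2^2\le\err_k^2(x)+9010k\sigma^2\le\err_k^2(x)+\e k\mu^2$.

\medskip\noindent\textbf{Sample complexity and runtime.}
We have $\sum_jB_j\le2CK$, and each locator has $O(\log N)$ shifts. The
estimator has $O(\log N)$ hashings of size $CK$ with one shift each. By
Lemma~\ref{lm:bins} the algorithm reads $O_d(K\log N)$ samples, at positions
that do not depend on $x$.

By the invariant, $\chi$ is always $K$-sparse, and its entries are at most
$\|x\|_\infty+2^{t_{max}}\sigma\le N^{O(1)}\sigma$. Since $J=O(\log N)$,
location takes time
\[
\sum_{j<J}O(\log N)\cdot O_d\bigl(K\log^dN+B_j\log^{d+1}N\bigr)
=O_d(K\log^{d+2}N)
\]
per round, including the voting. As $|L|=O_d(K)$, the same bound covers forming
$L$ and estimating on it. There are $t_{max}+1=O(\log N)$ rounds, and
$K=O(k/\e)$, so the total is $O_d(\e^{-1}k\log^{d+3}N)$.

The $O(\log N)$ matrices $\Sigma$ are drawn by rejection. A uniform matrix is
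invertible with probability $\prod_{s=1}^d(1-2^{-s})>1/4$, so by Markov's
inequality $O(\log N)$ trials suffice with probability $0.999$. We stop and
output $0$ if the algorithm exceeds this number of trials or the time bound
above. The resource bounds then hold on every run, and the success probability
is at least $0.99$.
\end{proof}

\section{Properties of \textsc{EstimateValues}}\label{sec:est}

\begin{proof}[Proof of Lemma~\ref{lm:est}]
Call a hashing of the estimator, with its shift $a$, \emph{good for $i$} if
$(Mz)_i\le1/60$ and $|T_i(a)|\le\sigma/10$. By Lemma~\ref{lm:leak} and Markov's
inequality, this fails with probability at most $60000/C+100/C<1/4$. By
Hoeffding's inequality and a union bound, with probability at least
$1-N\exp(-r_{max}/8)\ge0.999$ every $i\in\grp$ has a strict majority of good
hashings.

Assume this event, and let $\nu$ and $\chi$ be as in the lemma. By
\eqref{eq:basic} and $|\gamma_i|\ge1/2$, a hashing that is good for $i$
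satisfies
\[
\bigl|\gamma_i^{-1}\omega^{-a\cdot i}u_{h(i)}(a)-(x_i-\chi_i)\bigr|
\le2\Bigl(\frac{6\nu}{60}+\frac\sigma{10}+\frac\sigma{10}\Bigr)\le0.6\nu .
\]
The real and imaginary parts of the median thus each have error at most
$0.6\nu$, and $0.6\sqrt2<1$.
\end{proof}

\section{Semi-equispaced Fourier transform}\label{sec:semi}

\begin{proof}[Proof of Lemma~\ref{lm:bins}]
The procedure reads $f_x(a+\Sigma^Tt)$ for $t\in\mathcal T$, which takes
$O_d(B)$ samples, and subtracts approximations of $f_\chi(a+\Sigma^Tt)$. Since
$\mathcal T\subseteq\{0,\ldots,m-1\}^d$, one FFT on $\Z_m^d$ then gives the left
side of~\eqref{eq:bucket} for all $h$. The $\lambda_t$ themselves come from one
FFT of the values $G(h/m)$. They are nonnegative and sum to $1$, so it suffices
to compute each $f_\chi(a+\Sigma^Tt)$ to within $\sigma/10$.

Write $\theta_l=h(l)/m+\delta_l$ with $\|\delta_l\|_\infty\le1/(2m)$, and let
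$\kappa=\lceil\log(2+10\|\chi\|_1/\sigma)\rceil$. By~\eqref{eq:phase}, the terms
of degree less than $\kappa$ in the Taylor series of $e(t\cdot\delta_l)$
approximate it to within $2^{-\kappa}$. In multi-index notation,
\[
f_\chi(a+\Sigma^Tt)=\sum_l\chi_l\,\omega^{a\cdot l}e(t\cdot\theta_l)
\approx\sum_{|\alpha|<\kappa}\frac{(2\pi\mathbf i\,t/m)^\alpha}{\alpha!}
\sum_{h\in\Z_m^d}e(t\cdot h/m)
\sum_{l:\,h(l)=h}\chi_l\,\omega^{a\cdot l}(m\delta_l)^\alpha ,
\]
with error at most $2^{-\kappa}\|\chi\|_1\le\sigma/10$. There are at most
$\kappa^d$ multi-indices $\alpha$. For each of them, the innermost sums take
$O_d(|\supp\chi|+B)$ time, and one FFT on $\Z_m^d$ evaluates the middle sum for
all $t$ in $O_d(B\log N)$ time. Under the assumptions on $\chi$ we have
$\kappa=O(\log N)$, which gives the stated bound.
\end{proof}

\appendix
\section{Omitted proof}\label{app:leak}

\begin{proof}[Proof of Lemma~\ref{lm:leak}]
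Let $\|\theta\|$ denote the $\ell_\infty$ distance from $\theta$ to $\Z^d$. Fix
$l\ne i$, and let $q\ge2$ be the order of $l-i$ in $\grp$. Any element of order
$q$ equals $(n/q)v$ for some $v$ with an odd coordinate, and any such $v$ is the
first column of an invertible matrix. So the invertible matrices act
transitively on the elements of order $q$. It follows that
$\theta_l-\theta_i=\Sigma(l-i)/n$ is uniform on the points of order $q$ in
$(q^{-1}\Z/\Z)^d$.

There are $q^d-(q/2)^d\ge q^d/2$ such points. If $r<1/q$, none of them has
$\|\theta\|\le r$. If $r\ge1/q$, at most $(2rq+1)^d\le(3rq)^d$ of them do.
Therefore
\[
\prob\bigl[\|\theta_l-\theta_i\|\le r\bigr]\le2(3r)^d
\qquad\text{for all }r\ge0 .
\]

Summing the geometric series in a coordinate of $\theta$ farthest from $\Z$, and
bounding the other factors of $G$ by $1$, gives
\[
|G(\theta)|\le\bigl(b\sin(\pi\|\theta\|)\bigr)^{-2d}\le(2b\|\theta\|)^{-2d}.
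\]
For $0<s<1$, the event $M_{il}>s$ thus implies
\[
\|\theta_l-\theta_i\|\le\frac{s^{-1/(2d)}}{2b}+\frac1{2m}
\le\frac{s^{-1/(2d)}}b .
\]
Since $M_{il}\le1$ and $b\ge12B^{1/d}$,
\[
\E M_{il}=\int_0^1\prob[M_{il}>s]\,ds
\le2(3/b)^d\int_0^1s^{-1/2}\,ds=4(3/b)^d\le1/B .
\]
Finally, orthogonality of characters gives
$\tau_i^2=\sum_{l\notin S}M_{il}^2|x_l|^2$. The bound on $\E\tau_i^2$ follows
from $M_{il}^2\le M_{il}$ and~\eqref{eq:head}.
\end{proof}

\end{document}
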